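\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{gk}{Theorem (Guo--Kopparty)}
\newtheorem*{gs}{Theorem (Guruswami--Sudan)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\poly}{poly}

\title{A short proof that lifted Reed--Solomon codes\\ have low univariate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\F_q^m\to\F_q$ have degree at most $d$ on every line. Guo and Kopparty proved that, if $d<q-m$, then $f$ has degree at most $(d+m)q^{m-1}$ as a univariate polynomial over $\F_{q^m}$. This is the main theorem behind their list decoders for lifted codes. We give a half-page proof that uses only the Frobenius identity and the bound on the number of roots of a polynomial. It gives the stronger bound $(d+1)q^{m-1}-1$ and does not need $d<q-m$. As a supplement, we determine the largest possible degree exactly.
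\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, let $m\ge1$, and let $0\le d\le q-1$. The \emph{degree} of a function on a finite field $E$ is the degree of the unique polynomial of degree less than $|E|$ that represents it. The \emph{lifted Reed--Solomon code} of Guo, Kopparty and Sudan~\cite{GKS} is
\[
C_m=\{f:\F_q^m\to\F_q \;:\; t\mapsto f(a+tb)\text{ has degree at most $d$ for all }a,b\in\F_q^m\}.
\]
Throughout, $K=\F_{q^m}$, and $\phi:K\to\F_q^m$ is an arbitrary $\F_q$-linear bijection.

\paragraph{Previous results.}
Kasami, Lin and Peterson~\cite{KLP68} showed that $\deg(f\circ\phi)\le dq^{m-1}$ if $f$ is a polynomial of total degree at most $d$. Pellikaan and Wu~\cite{PW} used this to list decode Reed--Muller codes. Lifted codewords can have total degree far above $d$, so that result does not cover them. The main structural theorem of Guo and Kopparty \cite[Theorem 3.2]{GK} does.

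\begin{gk}
If $d<q-m$ and $f\in C_m$, then $\deg(f\circ\phi)\le(d+m)q^{m-1}$.
\end{gk}

From it they derive global and local list decoders up to the Johnson radius. Theirs is the only earlier proof we know of; later work on decoding lifted codes, such as~\cite{HP}, quotes the result from~\cite{GK}. That proof has four ingredients:
\begin{enumerate}
\item the description from~\cite{GKS} of the monomials that span $C_m$;
\item a multinomial expansion of each such monomial in trace coordinates, indexed by $m\times m$ arrays of exponents and pruned by Lucas' theorem;
\item upper and lower bounds on each resulting exponent, to control its reduction modulo $q^m-1$;
\item a lemma needed for the lower bound, which rests on three claims about base-$p$ digits \cite[Lemma 3.1, Claims 3.4--3.6]{GK}.
\end{enumerate}

\paragraph{What is new.}
We prove a stronger statement directly from the definition of $C_m$, with none of these four ingredients.

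\begin{theorem}\label{thm:main}
If $f\in C_m$, then $\deg(f\circ\phi)<(d+1)q^{m-1}$.
\end{theorem}

The idea is to argue in the opposite direction to~\cite{GK}. We start from the univariate polynomial and find a line on which its degree is at least the leading base-$q$ digit of its degree over $K$. An affine substitution never raises the degree of a polynomial. So reduction modulo $q^m-1$, which is the main difficulty in~\cite{GK}, never occurs.

Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:decoding} derives the two decoding results of~\cite{GK}. The reductions there are those of~\cite{GK} and are included for completeness; the global decoding radius improves from $1-\sqrt{(d+m)/q}$ to $1-\sqrt{(d+1)/q}$. Section~\ref{sec:exact}, on which nothing else depends, finds the exact maximum of $\deg(f\circ\phi)$.

Isolating a term of a polynomial by translations and dilations is a standard technique for affine-invariant codes~\cite{KLP67,KS}, and it underlies the descriptions of lifts by degree sets in~\cite{BMSS,GKS}. Our contribution is the observation that, over the large field, isolating one well-chosen term proves the whole theorem.

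\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume $f\neq0$, and let $F\in K[X]$ be the polynomial of degree less than $q^m$ that represents $f\circ\phi$. Put
\[
h=q^{m-1},\qquad j=\lfloor(\deg F)/h\rfloor\le q-1 .
\]
We must show $j\le d$, so we may assume $j\ge1$. We find a line on which $F$ has degree at least $j$.

\medskip\noindent\emph{The base point.}
Write $F=X^{jh}G+R$ with $\deg R<jh$. Then $G\ne0$ and $\deg G<h$, so there is $a\in K$ with $G(a)\ne0$. Since $h$ is a power of $p$,
\[
F(a+X)=(a^h+X^h)^j\,G(a+X)+R(a+X)=:\sum_{n<q^m}c_nX^n .
\]
The factor $(a^h+X^h)^j$ is $X^{jh}$ plus terms of degree at most $jh-h$. As $\deg G<h$ and $\deg R<jh$, it follows that $c_{jh}=G(a)\ne0$.

\medskip\noindent\emph{The direction.}
For $b\in K$, reduce $F(a+bT)=\sum_n c_nb^nT^n$ modulo $T^q-T$. The coefficient of $T^j$ in the result is $B(b)$, where
\[
B(Y)=\sum_{\substack{0<n<q^m\\ n\equiv j\ (\mathrm{mod}\ q-1)}}c_nY^n .
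\]
Since $h\equiv1\pmod{q-1}$, this sum contains the term $c_{jh}Y^{jh}$. Thus $B$ is a nonzero polynomial of degree less than $|K|$, and there is $b\in K$ with $B(b)\ne0$.

\medskip
The function $t\mapsto F(a+bt)=f(\phi(a)+t\phi(b))$ on $\F_q$ therefore has degree at least $j$. Since $f\in C_m$, we get $j\le d$. \qed

\section{The decoding consequences}\label{sec:decoding}

We use one external result, the Reed--Solomon list decoder of~\cite{GS}.

\begin{gs}
Given a finite field $E$, an integer $0\le k<|E|$ and a function $r:E\to E$, one can find in time $\poly(|E|)$ all polynomials of degree at most $k$ that agree with $r$ at more than $\sqrt{k|E|}$ points.
\end{gs}

\begin{corollary}[Global list decoding]\label{cor:global}
Let $\gamma=(d+1)/q$. Distinct codewords of $C_m$ agree on less than a $\gamma$ fraction of the points. Given $r:\F_q^m\to\F_q$, one can find in time $\poly(q^m)$ all codewords within relative distance $1-\sqrt\gamma$ of $r$.
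\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, composition with $\phi$ turns codewords into polynomials over $K$ of degree at most $k=\gamma q^m-1$. This gives the first claim. A codeword within the stated distance agrees with $r$ at no fewer than $\sqrt\gamma\,q^m>\sqrt{kq^m}$ points, so the Guruswami--Sudan algorithm finds it from $r\circ\phi$. Discard the outputs that are too far from $r$ or are not in $C_m$. Membership is checked by inspecting all values and all of the at most $q^{2m}$ lines.
\end{proof}

The code $C_m$ contains a product of $d$ distinct factors $x_1-c$, so its relative distance $\Delta$ lies between $1-(d+1)/q$ and $1-d/q$. The radius in Corollary~\ref{cor:global} is therefore within $q^{-1/2}$ of the Johnson radius $1-\sqrt{1-\Delta}$, for every $m$.

The local decoder below is that of \cite[Section 4]{GK}, which follows~\cite{AS,STV,BK}.

\begin{corollary}[Local list decoding]\label{cor:local}
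Fix $0<\delta<1$ and $0<\epsilon<1-\sqrt{1-\delta}$. Let $q$ be sufficiently large in terms of $\delta,\epsilon$, and let $d\le(1-\delta)q$. There is a randomized algorithm that makes $q$ queries to $r:\F_q^m\to\F_q$ and outputs at most $16/\epsilon^2$ randomized oracle machines, each making at most $q^3$ queries to $r$, such that the following holds with probability $1-O_{\delta,\epsilon}(1/q)$. For every $f\in C_m$ within relative distance $1-\sqrt{1-\delta}-\epsilon$ of $r$, some output machine $M$ satisfies $\Pr[M(x)=f(x)]\ge2/3$ for all $x$. All running times are $\poly(q,m)$.
\end{corollary}

\begin{proof}
Implied constants depend only on $\delta,\epsilon$. Put $\gamma=(d+1)/q$ and $\alpha=\sqrt{1-\delta}+\epsilon/2$. Take $q\ge12/\delta$ large enough that $\sqrt\gamma\le\alpha-\epsilon/4$.

\medskip\noindent\emph{Lists and sampling.}
For $w:\F_q^n\to\F_q$, let $\cL(w)$ be the set of codewords of $C_n$ that agree with $w$ on at least an $\alpha$ fraction of the points. Corollary~\ref{cor:global} computes it in time $\poly(q^n)$. If it has $L$ members, and $\nu(x)$ of them agree with $w$ at $x$, then
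\[
(\alpha L)^2\le(\E\,\nu)^2\le\E\,\nu^2\le L+\gamma L^2 .
\]
Hence $L\le1/(\alpha^2-\gamma)\le16/\epsilon^2$.

The values of a uniformly random affine map $\pi$ on $\F_q^n$, where $n\ge1$, are uniform and pairwise independent. By Chebyshev's inequality, for any fixed subset $S$ of the target space,
\begin{equation}\label{eq:sample}
\Pr\bigl[\text{the densities of $\pi^{-1}(S)$ and $S$ differ by at least $\eta$}\bigr]\le1/(\eta^2q).
\end{equation}
Also, composing a lifted codeword with any affine map gives a lifted codeword.

\medskip\noindent\emph{The algorithm.}
Choose $a,b\in\F_q^m$ uniformly, and put
\[
\ell(t)=a+tb,\qquad \pi_x(t,u)=a+tb+u(x-a).
\]
For $g\in C_1$, define $A_g(x)=w(0,1)$ if there is exactly one $w\in\cL(r\circ\pi_x)$ with $w(\cdot,0)=g$, and $A_g(x)=0$ otherwise. Computing $A_g(x)$ takes $q^2$ queries.

On input $x$, the machine $M_g$ chooses $y\in\F_q^m$ uniformly and computes the function $t\mapsto A_g(x+ty)$. It finds the polynomial of degree at most $d$ that differs from this function in fewer than $\delta q/2$ places, and returns its value at $0$. If there is no such polynomial, it returns $0$. There is at most one, since $q-d\ge\delta q$, and Guruswami--Sudan finds it, since $q-\delta q/2\ge\sqrt{dq}$. The algorithm outputs $M_g$ for each $g\in\cL(r\circ\ell)$.

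\medskip\noindent\emph{Analysis.}
Fix $f$ as in the statement; it agrees with $r$ on at least an $\alpha+\epsilon/2$ fraction of the points. Take $x$ uniform, so that $\pi=\pi_x$ is a uniformly random affine map. By~\eqref{eq:sample}, except with probability $O(1/q)$, we have $f\circ\ell\in\cL(r\circ\ell)$ and $f\circ\pi\in\cL(r\circ\pi)$.

Call a line of $\F_q^2$ \emph{ambiguous} if two distinct members of $\cL(r\circ\pi)$ agree on all of it. For fixed $\pi$ there are $O(1)$ pairs of members, and each pair agrees on a set of density at most $\gamma\le1-\delta/2$. A random affine map $\F_q\to\F_q^2$ is nonconstant with probability at least $3/4$, and then its image is a uniform line. So~\eqref{eq:sample} shows that only an $O(1/q)$ fraction of the lines is ambiguous. The distribution of $\pi$ is invariant under invertible affine changes of $(t,u)$, so all lines are equally likely to be ambiguous. In particular, the line $u=0$ is ambiguous with probability $O(1/q)$.

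If $f\circ\pi\in\cL(r\circ\pi)$ and the line $u=0$ is not ambiguous, then $A_{f\circ\ell}(x)=f(x)$. By Markov's inequality, for all but an $O(1/q)$ fraction of the pairs $(a,b)$, the machine $M_{f\circ\ell}$ is output and $A_{f\circ\ell}$ differs from $f$ on at most a $\delta/12$ fraction of the points.

Fix such a pair and any input $x$. Over the choice of $y$, the expected number of $t$ with $A_{f\circ\ell}(x+ty)\ne f(x+ty)$ is at most $1+\delta q/12\le\delta q/6$. With probability at least $2/3$ this number is less than $\delta q/2$, and then $M_{f\circ\ell}(x)=f(x)$. A union bound over the at most $16/\epsilon^2$ choices of $f$ finishes the proof.
\end{proof}

\section{Supplement: the exact maximum degree}\label{sec:exact}

If $m=1$ or $d=q-1$, the bound of Theorem~\ref{thm:main} is clearly attained. The same method settles the remaining cases. In this section only, we use Lucas' theorem: $p\nmid\binom Nk$ if and only if each base-$p$ digit of $k$ is at most the corresponding digit of $N$.

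\begin{theorem}\label{thm:exact}
Let $m\ge2$ and $d\le q-2$, and let $P$ be the least power of $p$ with $P\ge q-d$. Then
\[
\max_{f\in C_m}\deg(f\circ\phi)=D:=dq^{m-1}+(q-P)q^{m-2}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.}
Let $F$ be as in Section~\ref{sec:proof}, and suppose that $N=\deg F>D$. If $k\ge1$ and $p\nmid\binom Nk$, then the coefficient of $X^k$ in $F(a+X)$ is a polynomial in $a$ of degree exactly $N-k<|K|$, so it is nonzero for some $a\in K$. The direction step of Section~\ref{sec:proof}, with $k$ in place of $jh$, then shows that
\begin{equation}\label{eq:forbid}
k\not\equiv d+1,\dots,q-1\pmod{q-1}.
\end{equation}

By Theorem~\ref{thm:main}, $N=dq^{m-1}+(q-P)q^{m-2}+u$ with $0<u<Pq^{m-2}$. These three summands occupy disjoint base-$p$ digit positions. Choose a nonzero digit of $u$, and write its place value as $wq^i$ with $w\in\{1,p,\dots,q/p\}$.
\begin{itemize}
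\item If $w<P$, take $k=dq^{m-1}+wq^i$. Then $k\equiv d+w\pmod{q-1}$, and $d<d+w<q$ by the minimality of $P$.
\item If $w\ge P$, take $k=dq^{m-1}+(q-w)q^{m-2}+wq^i$. Then $k\equiv d+1\pmod{q-1}$, and each digit of $q-w$ is at most the corresponding digit of $q-P$.
\end{itemize}
In both cases $p\nmid\binom Nk$ by Lucas' theorem, which contradicts~\eqref{eq:forbid}.

\medskip\noindent\emph{Lower bound.}
Write $d=q-P+s$, so that $0\le s<P$. For $a,b\in K$, the Frobenius identity gives $a_1,b_1,a_2,b_2\in K$ such that, for all $t\in\F_q$,
\[
(a+bt)^D=(a_1+b_1t)^s\,\bigl((a_1+b_1t)(a_2+b_2t)\bigr)^{q-P}.
\]
Since $P$ divides $q-P$, the second factor is a polynomial in $t^P$. So each power $t^e$ on the right has $(e\bmod P)\le s$ and $e\le d+q-P$. If $e<q$, then $e\le q-P+s=d$. If $e\ge q$, then $t^e=t^{e-q+1}$ on $\F_q$, and $e-q+1\le d$. Thus $z\mapsto z^D$ has degree at most $d$ on every $\F_q$-line in $K$.

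Write $z^D=\sum_i\beta_iF_i(z)$, where $\beta_1,\dots,\beta_m$ is a basis of $K$ over $\F_q$ and $F_i:K\to\F_q$. Taking coordinates is $\F_q$-linear, so each $F_i\circ\phi^{-1}$ lies in $C_m$. Since $D<q^m$, some $F_i$ has degree at least $D$.
\end{proof}

Two cases of this formula are classical. For $d<q-q/p$ we have $P=q$, and $D=dq^{m-1}$ is the Reed--Muller bound of~\cite{KLP68}. For $d=q-2$, the code consists of the functions that sum to zero on every line, and $q^m-D=(q+p)q^{m-2}$ is the known BCH bound on its minimum weight (see~\cite{DGM,CKR}).

\begin{thebibliography}{99}

\bibitem{AS} S. Arora and M. Sudan. Improved low-degree testing and its applications. \emph{Combinatorica} 23 (2003), 365--426.

\bibitem{BMSS} E. Ben-Sasson, G. Maatouk, A. Shpilka and M. Sudan. Symmetric LDPC codes are not necessarily locally testable. \emph{Proc.\ CCC 2011}; ECCC TR10-199.

\bibitem{BK} K. Brander and S. Kopparty. List-decoding Reed--Muller over large fields upto the Johnson radius. Manuscript, 2009.

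\bibitem{CKR} N. J. Calkin, J. D. Key and M. J. de Resmini. Minimum weight and dimension formulas for some geometric codes. \emph{Des.\ Codes Cryptogr.} 17 (1999), 105--120.

\bibitem{DGM} P. Delsarte, J.-M. Goethals and F. J. MacWilliams. On generalized Reed--Muller codes and their relatives. \emph{Information and Control} 16 (1970), 403--442.

\bibitem{GK} A. Guo and S. Kopparty. List-decoding algorithms for lifted codes. arXiv:1412.0305 (2014); \emph{IEEE Trans.\ Inform.\ Theory} 62 (2016). Statements and numbering refer to the arXiv version.

\bibitem{GKS} A. Guo, S. Kopparty and M. Sudan. New affine-invariant codes from lifting. \emph{Proc.\ ITCS 2013}; arXiv:1208.5413.

\bibitem{GS} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Trans.\ Inform.\ Theory} 45 (1999), 1757--1767.

\bibitem{HP} L. Holzbaur and N. Polyanskii. Decoding of lifted affine-invariant codes. arXiv:2010.10433 (2020).

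\bibitem{KLP67} T. Kasami, S. Lin and W. W. Peterson. Some results on cyclic codes which are invariant under the affine group and their applications. \emph{Information and Control} 11 (1967), 475--496.

\bibitem{KLP68} T. Kasami, S. Lin and W. W. Peterson. New generalizations of the Reed--Muller codes, I: Primitive codes. \emph{IEEE Trans.\ Inform.\ Theory} 14 (1968), 189--199.

\bibitem{KS} T. Kaufman and M. Sudan. Algebraic property testing: the role of invariance. \emph{Proc.\ STOC 2008}.

\bibitem{PW} R. Pellikaan and X.-W. Wu. List decoding of $q$-ary Reed--Muller codes. \emph{IEEE Trans.\ Inform.\ Theory} 50 (2004), 679--682.

\bibitem{STV} M. Sudan, L. Trevisan and S. Vadhan. Pseudorandom generators without the XOR lemma. \emph{J.\ Comput.\ System Sci.} 62 (2001), 236--266.

\end{thebibliography}

\end{document}
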